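\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent\textit{Proof of the Claim.}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand\A{\mathscr{A}}
\newcommand\ZFUR{\textup{ZFU}_\textup{R}}
\newcommand\ACWO{\textup{AC}_\textup{WO}}
\newcommand\Ord{\mathit{Ord}}

\title{\textbf{Hume's Principle and the Limitation of Size}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that over Kelley--Morse class theory with choice for sets, Hume's Principle is equivalent to Limitation of Size, and hence to global choice. The equivalence persists if there are no more urelements than pure sets. Assuming the consistency of an inaccessible cardinal, it can fail when there are more. Without any choice, Hume's Principle implies in Kelley--Morse theory that every class is the union of a set and a class $Y$ equinumerous with $Y\times \Ord$. The converse holds under either choice for well-ordered families or Small Violations of Choice. Finally, if Hume's Principle is satisfiable on all sufficiently large sets, then every well-ordered family of non-empty sets has a choice function, although the full Axiom of Choice need not hold.
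\end{abstract}
\maketitle

\section{Introduction}
\textit{Hume's Principle} assigns to each concept $X$ an object $\#X$, in such a way that $\#X=\#Y$ exactly when $X$ and $Y$ are equinumerous. It yields arithmetic in second-order logic, and neo-logicists treat it as the model of a harmless abstraction principle. Other principles are judged by how far they depart from it. For instance, Shapiro and Weir \cite{ShapiroWeir} object to Boolos' \textit{New V} \cite{Boolos89} on the ground that it implies a well-ordering of the universe.

One can test Hume's Principle in set theory by taking objects to be sets and urelements, and concepts to be classes. Hamkins \cite{Hamkins22} shows that it holds for the definable classes of any model of ZF. Yao \cite{Yao25}, building on Gauntt \cite{Gauntt} and L\'evy \cite{Levy}, shows that the existence of a definable $\#$ is sensitive to the number of urelements. In impredicative class theory, where concepts obey the full comprehension of Frege's logic, the standard way to obtain Hume's Principle is to assume von Neumann's \textit{Limitation of Size}, that is, that all proper classes have the same size (see \cite[Section 5]{Yao25}). Similarly, the standard proof that the principle is satisfiable on every infinite set, which goes back to Boolos \cite{Boolos87}, begins by well-ordering the set.

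Shapiro \cite{ShapiroFOM} asked whether this use of choice is necessary. Independence results were given by Friedman \cite{FriedmanFOM} and by Roberts and Shapiro \cite{RobertsShapiro}. The latter show that without choice Hume's Principle can fail for classes, and that it can fail to be \textit{stable}, i.e., satisfiable on all sufficiently large domains. These results exhibit particular models in which both choice and Hume's Principle fail. They leave us with a question: how much choice does Hume's Principle \textit{imply}?

We show that in the usual setting it implies everything that is used to prove it. Over Kelley--Morse theory with choice for sets, Hume's Principle is equivalent to Limitation of Size, and the same is true whenever the urelements are few (Theorem \ref{thm:main}). No definability assumption on $\#$ is needed. If $\#$ is definable from objects, it well-orders the pure sets however many urelements there are (Theorem \ref{thm:definable}). For an arbitrary $\#$ this can fail when the urelements are many (Theorem \ref{thm:many}). We then drop choice for sets. Hume's Principle still imposes a normal form on classes (Theorem \ref{thm:absorption}), and under either of two weak choice principles this normal form characterizes it (Theorem \ref{thm:converse}). Lastly, the stability of Hume's Principle implies choice for all well-ordered families (Theorem \ref{thm:stable}). A model constructed in \cite{OpenAI} shows that this conclusion cannot be improved to the Axiom of Choice (Proposition \ref{prop:notAC}).

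\section{Preliminaries on Urelement Class Theory}
\subsection{Axioms in urelement class theory}
We follow the notation of \cite{Yao25}. The theory $\ZFUR$ is ZF modified to allow urelements and formulated with Replacement. The urelements may form a proper class. KMU is the corresponding two-sorted class theory. It has Extensionality for classes, Separation and Replacement for arbitrary classes, and the full impredicative comprehension scheme. It includes neither Collection nor any form of choice. KM is KMU together with the assertion that there are no urelements. AC always means the Axiom of Choice \textit{for sets}.

We write $U$, $V$ and $\A$ for the classes of all objects, all pure sets and all urelements. We write $X\preceq Y$ if there is an injection from $X$ to $Y$, and $X\sim Y$ if there is a bijection. The following principles will be considered.
\begin{itemize}
\item[] (Global Well-Ordering) Some class well-orders $U$.
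\item[] (Limitation of Size) Any two proper classes are equinumerous.
\item[] (Plenitude) Every ordinal injects into $\A$.
\item[] ($\ACWO$) Every family of non-empty sets indexed by an ordinal has a choice function.
\item[] (SVC) There is a set $S$ such that every non-empty set is a surjective image of $S\times\eta$ for some ordinal $\eta$.
\end{itemize}
SVC is Blass' principle of \textit{Small Violations of Choice} \cite{Blass}. Over KM, the first two principles are both equivalent to the existence of a global choice function.

A \textit{Hume map} is an operation $X\mapsto\#X$ from classes to objects such that
$$\#X=\#Y\leftrightarrow X\sim Y$$
for all classes $X$ and $Y$. When we \textit{assume} that there is a Hume map, $\#$ is a new symbol that may occur in the comprehension scheme, as it does in Frege arithmetic. This covers maps defined by a formula with arbitrary parameters. It also covers arbitrary maps on a model whose classes are all the subsets of its domain. When we \textit{conclude} that there is a Hume map, we provide a formula defining one.

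\subsection{Basic facts in KMU}
The kernel $ker(x)$ is the set of urelements in the transitive closure of $\{x\}$. For a set $A$ of urelements, $V(A)=\bigcup_\alpha V_\alpha(A)$ is the cumulative hierarchy over $A$, and it consists of the objects whose kernel is included in $A$. The Hartogs number $\aleph(x)$ is the least ordinal that does not inject into the set $x$. The Schr\"oder--Bernstein theorem holds for classes, and $\Ord\times\Ord\sim\Ord$. A well-ordering of a class is a linear order in which every non-empty subclass has a least element.

Call a class $X$ \textit{narrow} if there is a function $r:X\to\Ord$ such that $\{x\in X: r(x)\leq\alpha\}$ is a set for every $\alpha$. We call such an $r$ a \textit{ranking} of $X$. Narrowness of $\A$ will be our sense of ``few urelements''.

\begin{prop}\label{prop:narrow}\
\begin{enumerate}
\item Each $V(A)$ is narrow, and so is every subclass or surjective image of a narrow class. In particular, $\A$ is narrow if it is a set or if $\A\preceq V$.
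\item If $\A$ is narrow, then so is $U$.
\item Every well-orderable narrow proper class is equinumerous with $\Ord$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The usual rank is a ranking of $V(A)$. To rank an image of a narrow class, give each point the least rank of a preimage, and use Replacement.

(2) Let $r$ rank $\A$ and let $A_\alpha=\{a\in\A:r(a)\leq\alpha\}$. Every kernel is included in some $A_\alpha$ by Replacement. Send $x$ to the least $\alpha$ with $x\in V_\alpha(A_\alpha)$.

(3) Order the class by a ranking and break ties by a well-ordering. Every proper initial segment of the resulting well-ordering is a set.
\end{proof}

\section{Hume's Principle with Few Urelements}\label{section:few}
We work in KMU. The following lemma extracts a selection function from a Hume map. Its proof uses two older devices. One is the tower argument from Zermelo's proof of the well-ordering theorem \cite{Zermelo} (see also \cite{Kanamori}). The other is to weight the points of a class by large ordinals, which resembles Pincus' derivation of $\ACWO$ from the Partition Principle (see \cite{Pelc}).

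\begin{lemma}\label{lemma:key}
Suppose that there is a Hume map whose values lie in a narrow class. Let $T$ be a class, let $\ell:T\to\Ord$, and let $N$ be a function assigning to each $t\in T$ a set $N(t)\subseteq T$. Then there are an ordinal $\alpha_0$ and an injection
$$t\mapsto\langle H(t),c(t)\rangle$$
from $\{t\in T:\ell(t)\geq\alpha_0\}$ into $T\times\Ord$ such that $H(t)\notin N(t)$ for every $t$ in its domain.
\end{lemma}
\begin{proof}
Let the values of $\#$ lie in $Z$, and let $r$ be a ranking of $Z$. For $f:T\to\Ord$ and $t\in T$, define
$$D(f)=\{\langle s,\xi\rangle: s\in T\land\xi<f(s)\},\qquad D(f,t)=\{\langle s,\xi\rangle\in D(f):s\in N(t)\}.$$
Note that $D(f,t)$ is a set. By a \textit{family} we mean a class $W\subseteq Z$ together with a class coding a sequence $F=\langle f_w:w\in W\rangle$ of functions from $T$ to $\Ord$. Given a family, define $\Phi(F):T\to\Ord$ by
$$\Phi(F)(t)=\sup\{\aleph(D(f_w,t)): w\in W\land r(w)\leq\ell(t)\}.$$
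The supremum exists because only a set of $w$ satisfy $r(w)\leq\ell(t)$.

A \textit{tower} is a family together with a well-ordering $\lhd$ of $W$ such that for every $w\in W$,
$$f_w=\Phi(\langle f_v:v\lhd w\rangle)\qquad\text{and}\qquad w=\#D(f_w).$$

\begin{claim}\label{claim:tower}
There is a tower $F=\langle f_w:w\in W\rangle$ such that $\#D(\Phi(F))\in W$.
\end{claim}
\begin{claimproof}
Consider two towers. Let $J$ be the union of all classes that are initial segments of both and on which the two orders and the two sequences agree. Then $J$ is itself such a class. Suppose that $J$ is a proper initial segment of both towers, and let $w$ and $w'$ be their least elements outside $J$. The functions attached to $w$ and $w'$ are equal, since each results from applying $\Phi$ to the common sequence on $J$. So $w=w'$ by the second tower equation, and $J\cup\{w\}$ contradicts the definition of $J$. Thus, of any two towers, one is an initial segment of the other.

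By comprehension, let $F=\langle f_w:w\in W\rangle$ be the union of all towers. Every tower is an initial segment of $F$, so $F$ is a tower. Let $w=\#D(\Phi(F))$. If $w\notin W$, then placing $w$ above $W$ and setting $f_w=\Phi(F)$ gives a tower not included in $F$, which is impossible.
\end{claimproof}

Take $F$ as in the claim. Let $g=\Phi(F)$, $w=\#D(g)$ and $\alpha_0=r(w)$. Since $w\in W$, we also have $w=\#D(f_w)$. By Hume's Principle, there is a bijection $h:D(g)\to D(f_w)$.

Suppose that $\ell(t)\geq\alpha_0$. Then $g(t)\geq\aleph(D(f_w,t))$, so the injection $\xi\mapsto h(t,\xi)$ cannot send $g(t)$ into $D(f_w,t)$. Let $\xi_t<g(t)$ be least with $h(t,\xi_t)\notin D(f_w,t)$, and put $\langle H(t),c(t)\rangle=h(t,\xi_t)$. Then $H(t)\notin N(t)$, and the resulting map is injective because $h$ is.
\end{proof}

We shall apply the lemma mainly through the following principle.
\begin{itemize}
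\item[] (Cofinal Choice) For every sequence $\langle X_\alpha:\alpha\in\Ord\rangle$ of non-empty sets, there are an unbounded $C\subseteq\Ord$ and a function $p$ on $C$ with $p(\alpha)\in X_\alpha$ for all $\alpha\in C$.
\end{itemize}

\begin{lemma}\label{lemma:cofinal}
Suppose that there is a Hume map whose values lie in a narrow class.
\begin{enumerate}
\item Cofinal Choice holds.
\item If every ordinal injects into a class $X$, then $\Ord\preceq X$.
\item If AC holds, then every narrow class is well-orderable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $T$ be the class of all set functions $p$ such that $dom(p)\subseteq\Ord$ and $p(\alpha)\in X_\alpha$ for each $\alpha\in dom(p)$. Let $\ell(p)$ be the least ordinal that includes $dom(p)$, and let $N(p)$ be the set $\{q\in T:\ell(q)\leq\ell(p)\}$. Take $\alpha_0$ and $H$ from Lemma \ref{lemma:key}. Whenever $\ell(p)\geq\alpha_0$, the domain of $H(p)$ contains an ordinal $\geq\ell(p)$.

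Fix $p_0\in T$ with domain $\{\alpha_0\}$. Let $p_{i+1}$ be the union of $p_i$ with the restriction of $H(p_i)$ to the ordinals $\geq\ell(p_i)$, and take unions at limit stages. The ordinals $\ell(p_i)$ are strictly increasing, so $\bigcup_{i\in\Ord}p_i$ has unbounded domain.

(2) Let $T$ be the class of injections from ordinals into $X$. Let $\ell(t)=dom(t)$ and $N(t)=\{s\in T:ran(s)\subseteq ran(t)\}$. This is a set, since its members have length less than $\aleph(ran(t))$. Take $\alpha_0$ and $H$ from Lemma \ref{lemma:key}. Start with a member of $T$ of length $\alpha_0$. Given $t$, append to it the first term of $H(t)$ outside $ran(t)$, and take unions at limit stages. This produces an injection of $\Ord$ into $X$.

(3) Let $r$ rank $Y$, and let $Y_\alpha=\{y\in Y:r(y)\leq\alpha\}$. By AC and (1), we can choose a well-ordering $<_\alpha$ of $Y_\alpha$ for all $\alpha$ in an unbounded class $C$. Order the members of $Y$ by the least $\alpha\in C$ for which they belong to $Y_\alpha$, and break ties by $<_\alpha$.
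\end{proof}

\noindent The use of well-orderings of initial segments in (3) is familiar from other equivalents of global choice; see \cite{Hamkins14}.

\begin{theorem}\label{thm:main}
Assume KMU $+$ AC $+$ ``$\A$ is narrow''. The following are equivalent.
\begin{enumerate}
\item There is a Hume map.
\item Global Well-Ordering.
\item Limitation of Size.
\item There is a Hume map definable without parameters.
\end{enumerate}
In particular, these are equivalent over KM $+$ AC.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:narrow}(2), $U$ is narrow. So (1) $\to$ (2) follows from Lemma \ref{lemma:cofinal}(3), and (2) $\to$ (3) follows from Proposition \ref{prop:narrow}(3). The implication (3) $\to$ (4) is the standard one: send each set to the least ordinal equinumerous with it, and send every proper class to $\{1\}$, which is not an ordinal. Finally, (4) $\to$ (1) is trivial.
\end{proof}

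Thus the proper classes come either in exactly one size or in more sizes than there are objects. This can be stated without $\#$. For a class $R$ of pairs, let $R_x=\{y:\langle x,y\rangle\in R\}$.

\begin{corollary}
Assume KM $+$ AC. If there is a class $R$ such that every class is equinumerous with some $R_x$, then all proper classes are equinumerous.
\end{corollary}
\begin{proof}
Let $\#X$ be the set of those $x$ of least rank such that $X\sim R_x$. This is a Hume map, so Theorem \ref{thm:main} applies.
\end{proof}

Impredicative comprehension, which we used in Claim \ref{claim:tower}, cannot be dispensed with. Take a model of ZFC with no parametrically definable global well-ordering, and equip it with its definable classes. By \cite[Theorem 7]{Hamkins22}, it has a second-order definable map satisfying Hume's Principle.

Theorem \ref{thm:main} also bears on the comparison with New V. That principle gives two concepts the same abstract just in case they are coextensive or both equinumerous with the universe. It implies Global Well-Ordering \cite{ShapiroWeir}. Conversely, under Limitation of Size it is fulfilled by sending each set $x$ to $\{x\}$ and each proper class to $\emptyset$. Hence Hume's Principle and New V are equivalent over KM $+$ AC. For someone who accepts second-order ZFC and takes numbers to be sets, a commitment to global choice cannot be what separates the two principles.

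\section{Hume's Principle with Many Urelements}
We now allow $\A$ to be arbitrary. A definable Hume map cannot make use of the additional objects.

\begin{theorem}\label{thm:definable}
Assume KMU, and suppose that some Hume map is definable without class parameters.
\begin{enumerate}
\item If AC holds, then $V(A)\sim\Ord$ for every set $A$ of urelements.
\item If Plenitude holds, then $\Ord\preceq\A$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:cofinal} and Proposition \ref{prop:narrow}, it is enough to show that the values of $\#$ lie in a narrow class. This is clear if $\A$ is a set. Otherwise we use the argument of \cite[Section 5]{Yao25}. Let $\#$ be defined from the object $u$, and suppose that $a\in ker(\#X)-ker(u)$. Pick an urelement $b\notin ker(\#X)\cup ker(u)$. The transposition of $a$ and $b$ induces an automorphism $\pi$ of the objects and classes that fixes $u$ and moves $\#X$. But $\pi X\sim X$, so $\pi(\#X)=\#(\pi X)=\#X$, a contradiction. Hence every value of $\#$ is in $V(ker(u))$.
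\end{proof}

In contrast, a Hume map that is defined from a class parameter can use urelements as numbers. We show that it need not well-order even the pure sets. The pure part of our model comes from Easton's method for violating global choice; see \cite{Easton} and \cite[Chapter 15]{JechST} for the forcing.

\begin{theorem}\label{thm:many}
Assume the consistency of ZFC $+$ there is an inaccessible cardinal. There is a model of KMU $+$ AC $+$ Collection $+$ Plenitude in which a Hume map is definable from class parameters, but no class well-orders $V$.
\end{theorem}
\begin{proof}
Let $\kappa$ be inaccessible in $L$. Let $G$ be generic over $L$ for the Easton product that adds one Cohen subset to each infinite regular $\gamma<\kappa$. We use the following standard facts. The forcing has size $\kappa$, it preserves cardinals and GCH, and $\kappa$ remains inaccessible. For regular $\gamma<\kappa$, every $\gamma$-sequence of ordinals in $L[G]$ belongs to $L[G_{\leq\gamma}]$, and $L[G]$ is an extension of $L[G_{\leq\gamma}]$ by weakly homogeneous forcing.

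Let $Q=V_\kappa^{L[G]}$ and $M=L(Q)$. Then $M\models$ ZF, and there is a surjection $e:Q\times\Ord\to M$ definable in $M$ from $Q$. Put $S=P(Q)^M$ and $\lambda=\kappa^{+++}$.

\begin{claim}\label{claim:M}\
\begin{enumerate}
\item $M$ contains every sequence of its elements of length ${<}\kappa$ that lies in $L[G]$.
\item $Q$ is not well-orderable in $M$.
\item If $Y\in M$ has size at most $\lambda$ in $L[G]$, then $M\models Y\preceq S\times\lambda$.
\end{enumerate}
\end{claim}
\begin{claimproof}
(1) Write the sequence as $\langle e(x_i,\eta_i):i<\delta\rangle$. The sequence of the $x_i$ is in $Q$. The sequence of the $\eta_i$ is in some $L[G_{\leq\gamma}]$, which is included in $M$.

(2) A well-ordering of $Q$ in $M$ would be definable in $L[G]$ from ordinals and a single $x\in Q$. Then every member of $Q$ would be definable in $L[G]$ from ordinals and $x$. Choose a regular $\gamma<\kappa$ with $x\in L[G_{\leq\gamma}]$. By homogeneity, every set of ordinals in $Q$ would belong to $L[G_{\leq\gamma}]$. This fails for the generic subset of $\gamma^+$.

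(3) For $y\in Y$, let $\eta_y$ be least such that $y=e(x,\eta_y)$ for some $x$. The map
$$y\mapsto\langle\{x\in Q:e(x,\eta_y)=y\},\eta_y\rangle$$
is an injection in $M$. The set of all $\eta_y$ has order type less than $\lambda^+=(\lambda^+)^L$, so in $M$ it injects into $\lambda$.
\end{claimproof}

Let $A=\{0\}\times(S\times\lambda)$. In $L[G]$, let $\mathcal U$ be the least set that includes $A$ and contains $\langle 1,x\rangle$ whenever $x\subseteq\mathcal U$ and $|x|<\kappa$. Treat the members of $A$ as urelements, and treat $\langle 1,x\rangle$ as a set whose members are the elements of $x$. By Claim \ref{claim:M}(1), the recursion generating $\mathcal U$ has the same stages in $M$, so $\mathcal U\in M$. As classes we take the subsets of $\mathcal U$ that belong to $M$.

This is a model of KMU. Comprehension follows from Separation in $M$. Union and Powerset hold because $\kappa$ is inaccessible in $L[G]$. Separation and Replacement hold because every subset of $\mathcal U$ of size ${<}\kappa$ in $L[G]$ is represented in $\mathcal U$, and the remaining axioms are immediate. The same closure property, together with choice in $L[G]$, gives AC, Collection and Plenitude. The pure sets of $\mathcal U$ are isomorphic in $M$ to $Q$, so by Claim \ref{claim:M}(2) no class well-orders them. Note also that two classes are equinumerous in this model just in case they are equinumerous in $M$.

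It remains to define a Hume map. Work in $M$. Let $K$ be the set of all functions $m:P(S)\to\lambda+1$, and for $m\in K$ let
$$E_m=\{\langle B,s,\xi\rangle: s\in B\subseteq S\land\xi<m(B)\}.$$
Every $Y\subseteq S\times\lambda$ is equinumerous with some $E_m$. Indeed, let $m(B)$ be the order type of the set of those $\xi$ for which $\{s:\langle s,\xi\rangle\in Y\}=B$.

In $L[G]$ we have $|S|\leq\kappa^+$ and $\lambda^{\kappa^{++}}=\lambda$. So each of the sets $\mathcal U$, $P(S)^M\times S\times\lambda$ and $K$ has size at most $\lambda$ there, as does every quotient of $K$. By Claim \ref{claim:M}(3), every class is therefore equinumerous in $M$ with some $E_m$. Moreover, $M$ contains injections $i:P(S)\times S\times\lambda\to A$ and $j:K\to A$, and a function $n:K\to A$ such that
$$n(m)=n(m')\leftrightarrow M\models E_m\sim E_{m'}.$$
Let $R$ be the class relation with $R_{j(m)}=i[E_m]$ for each $m\in K$. Define $\#X=n(m)$, where $m$ is any element of $K$ with $X\sim R_{j(m)}$. This is a Hume map, and it is definable from $R$ and the class function $j(m)\mapsto n(m)$.
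\end{proof}

Taken together, these results show that Hume's Principle constrains the size of reality. Assume KMU $+$ AC and Hume's Principle. By Theorem \ref{thm:main}, either the universe can be well-ordered, or there are so many urelements that the pure sets cannot be mapped onto them. Theorem \ref{thm:many} shows that the second alternative does offer a way to avoid global choice. By Theorem \ref{thm:definable}, however, anyone who uses it to avoid a well-ordering of the pure sets must accept that no formula without class parameters says which number belongs to which class.

\section{Hume's Principle without Choice}
The proof of Lemma \ref{lemma:key} did not use AC. We now determine what replaces Limitation of Size when AC is dropped.
\begin{itemize}
\item[] (Absorption) Every class is the disjoint union of a set and a class $Y$ such that $Y\times\Ord\sim Y$.
\end{itemize}

\begin{theorem}\label{thm:absorption}
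Assume KMU $+$ ``$\A$ is narrow''. If there is a Hume map, then Absorption holds.
\end{theorem}
\begin{proof}
Let $T$ be a class. Since $U$ is narrow, $T$ has a ranking $r$, and Lemmas \ref{lemma:key} and \ref{lemma:cofinal} are available. Write $T[\alpha,\beta)=\{t\in T:\alpha\leq r(t)<\beta\}$, allowing $\beta=\infty$.

\begin{claim}
There is an $\alpha_0$ such that $T[\alpha_0,\beta)\preceq T[\beta,\infty)\times\Ord$ for all $\beta>\alpha_0$.
\end{claim}
\begin{claimproof}
Suppose not. Define a continuous increasing sequence of ordinals by setting $\beta_0=0$ and letting $\beta_{i+1}$ be the least $\beta>\beta_i$ such that $T[\beta_i,\beta)\npreceq T[\beta,\infty)\times\Ord$. For $t\in T[\beta_i,\beta_{i+1})$, put $\ell(t)=i$ and $N(t)=T[0,\beta_{i+1})$. For all large $i$, the injection given by Lemma \ref{lemma:key} sends $T[\beta_i,\beta_{i+1})$ into $T[\beta_{i+1},\infty)\times\Ord$. This contradicts the choice of $\beta_{i+1}$.
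\end{claimproof}

Let $Y=T[\alpha_0,\infty)$, so that $T-Y$ is a set. For $\beta>\alpha_0$, let $X_\beta$ be the set of injections from $T[\alpha_0,\beta)$ into $T[\beta,\gamma)\times\gamma$, where $\gamma$ is least such that there is one. By Cofinal Choice, select $j_\beta\in X_\beta$ for all $\beta$ in an unbounded class $C$ of ordinals above $\alpha_0$.

Fix $\alpha\geq\alpha_0$. For $\beta\in C$ above $\alpha$, the second coordinate of $j_\beta$ partitions $T[\alpha,\alpha+1)$ into a well-ordered sequence of non-empty pieces. On each piece, the first coordinate of $j_\beta$ is an injection into $T[\beta,\infty)$. There is only a set of well-ordered partitions of $T[\alpha,\alpha+1)$, so by Replacement at least one of them arises from unboundedly many $\beta$. Among those that do, let $\langle B_{\alpha,i}:i<\delta_\alpha\rangle$ be the one that arises first.

The sets $B_{\alpha,i}$ partition $Y$. Given $\alpha$, $i$ and any ordinal $\gamma$, we can define an injection of $B_{\alpha,i}$ into $Y\cap T[\gamma,\infty)$. Namely, use the first coordinate of $j_\beta$ for the least $\beta\in C$ above $\alpha$ and $\gamma$ that gives the selected partition. Now well-order the triples $\langle\alpha,i,\xi\rangle$ with $\alpha\geq\alpha_0$, $i<\delta_\alpha$ and $\xi\in\Ord$, so that each has only a set of predecessors. By recursion along this order, embed $B_{\alpha,i}\times\{\xi\}$ into $Y$ above all the ranks used at earlier steps. The union of these embeddings shows that $Y\times\Ord\preceq Y$. Hence $Y\times\Ord\sim Y$.
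\end{proof}

For the converse we must describe the size of a class by a single object. The idea is that the size of $Y\times\Ord$ is determined by the sets that inject into it, and that a set-sized list of obstructions suffices to tell which sets do.

\begin{theorem}\label{thm:converse}
Assume KMU $+$ ``$\A$ is a set'', together with either $\ACWO$ or SVC. The following are equivalent.
\begin{enumerate}
\item There is a Hume map.
\item Absorption.
\item There is a Hume map definable without parameters.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:absorption}, only (2) $\to$ (3) needs proof. Assume Absorption. Then $\Ord$ injects into every proper class. Cofinal Choice follows: an injective $\Ord$-sequence in $\bigcup_\alpha(\{\alpha\}\times X_\alpha)$ meets unboundedly many of the summands, and we choose its first term in each of them.

Let $U_\alpha=V_\alpha(\A)$. For a class $Y$, let $I(Y)$ be the class of all sets $z$ with $z\preceq Y\times\Ord$.

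\begin{claim}\label{claim:ideal}
If $I(Y)=I(Y')$, then $Y\times\Ord\sim Y'\times\Ord$.
\end{claim}
\begin{claimproof}
Each $Y\cap U_\alpha$ injects into $Y'\times\Ord$. Applying Cofinal Choice to the sets of injections of least rank, select such an injection $j_\alpha$ for all $\alpha$ in an unbounded class $C$. Send $y\in Y$ to $\langle j_\alpha(y),\alpha\rangle$, where $\alpha\in C$ is least with $y\in U_\alpha$. This shows that $Y\preceq Y'\times\Ord\times\Ord$, so $Y\times\Ord\preceq Y'\times\Ord$. The other direction is symmetric.
\end{claimproof}

\begin{claim}\label{claim:obstruction}
For every class $Y$ there is an $\alpha$ such that for every set $z$,
$$z\in I(Y)\leftrightarrow\text{every set } z'\in U_\alpha\text{ with }z'\preceq z\text{ is in }I(Y).$$
\end{claim}
\begin{claimproof}
The left-to-right direction holds for every $\alpha$.

First assume $\ACWO$, and suppose that the other direction fails for every $\alpha$. Apply Cofinal Choice to the sets of counterexamples of least rank. We obtain an unbounded class $C$ and sets $z_\alpha\notin I(Y)$, for $\alpha\in C$, such that every set in $U_\alpha$ that injects into $z_\alpha$ is in $I(Y)$. By thinning $C$, we may assume that $P(z_\alpha)\subseteq U_\beta$ whenever $\alpha<\beta$ are in $C$.

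Apply Absorption to $T=\bigcup_{\alpha\in C}(\{\alpha\}\times z_\alpha)$. For a sufficiently large $\alpha\in C$, we get $z_\alpha\times\Ord\preceq T$. This gives pairwise disjoint copies of $z_\alpha$ in $T$, indexed by all the ordinals. Only a set of them can meet the summands with index $\leq\alpha$. Hence $z_\alpha$ injects into the union of the summands with index $>\alpha$. It follows that $z_\alpha$ is a well-ordered disjoint union of subsets, each of which injects into some $z_\beta$ with $\beta>\alpha$. Such a subset lies in $U_\beta$ and hence in $I(Y)$. By $\ACWO$, choose for each of these subsets an injection into $Y\times\Ord$ of least rank. Together they show that $z_\alpha\in I(Y)$, a contradiction.

Now assume SVC, witnessed by $S$. If $e$ maps $S\times\eta$ onto $z$, then $z\preceq P(S)\times\eta$: send $y$ to $\langle\{s:e(s,\xi)=y\},\xi\rangle$ for the least $\xi$ making the first coordinate non-empty. So it is enough to consider sets $z\subseteq P(S)\times\eta$. Obtain $z^*\subseteq z$ by keeping only the first occurrence of each row $\{B:\langle B,\xi\rangle\in z\}$. Then $z\preceq z^*\times\eta$, so $z\in I(Y)$ whenever $z^*\in I(Y)$. Moreover, $z^*$ is equinumerous with a subset of $P(S)\times\aleph(P(P(S)))$. Any $\alpha$ such that $U_\alpha$ contains all subsets of this last set is as required.
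\end{claimproof}

Call a triple $\langle x,\alpha,b\rangle$ of sets a \textit{code} for a class $X$ if there is a class $Y$ such that $X$ is equinumerous with the disjoint union of $x$ and $Y\times\Ord$, and $I(Y)$ consists exactly of the sets $z$ such that
$$\text{every set }z'\in U_\alpha\text{ with }z'\preceq z\text{ is in }b.$$
Every class has a code, by Absorption and Claim \ref{claim:obstruction} with $b=I(Y)\cap U_\alpha$. Equinumerous classes have the same codes. Classes with a common code are equinumerous by Claim \ref{claim:ideal}. So we obtain a Hume map by letting $\#X$ be the set of codes for $X$ of least rank.
\end{proof}

\noindent We do not know whether Absorption yields a Hume map when both $\ACWO$ and SVC fail.

Theorem \ref{thm:converse} shows that AC cannot be removed from Theorem \ref{thm:main}. Work in KM and suppose that $V$ is a surjective image of $S\times\Ord$ for some set $S$. Then SVC holds, and every class is equinumerous with a subclass of $P(S)\times\Ord$. In such a subclass, the rows that occur only boundedly often contribute a set, and every other row occurs $\Ord$ many times. So Absorption holds and there is a Hume map. This situation is compatible with the failure of AC. For example, add $\omega_1$ Cohen reals to $L$, and take $V_\kappa$ with all its subsets in the resulting $L(\mathbb R)$, where $\kappa$ is inaccessible.

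\section{Hume's Principle on Set-Sized Domains}
In this section we work in $\ZFUR$, so the results apply to ZF as well. Hume's Principle is \textit{satisfiable on} a set $D$ if there is a function $\#:P(D)\to D$ such that $\#x=\#y\leftrightarrow x\sim y$ for all $x,y\subseteq D$. It is \textit{stable} if there is a set $D_0$ such that it is satisfiable on every set $D$ with $D_0\preceq D$. We adapt the argument of Section \ref{section:few}, with a singular cardinal in place of $\Ord$.

\begin{theorem}\label{thm:stable}
If Hume's Principle is stable, then $\ACWO$ holds.
\end{theorem}
\begin{proof}
Let $D_0$ witness stability. Suppose \textit{for reductio} that $\langle X_\alpha:\alpha<\kappa\rangle$ is a sequence of non-empty sets with no choice function, and that $\kappa$ is least for which such a sequence exists. Then $\kappa$ is a limit ordinal, and $T_\alpha=\prod_{\beta<\alpha}X_\beta$ is non-empty for every $\alpha<\kappa$. Let $S=D_0\cup\bigcup_{\alpha<\kappa}T_\alpha$.

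\begin{claim}\label{claim:canonical}
Let $\mu\geq\aleph(S)$ be an aleph. From any injection of an ordinal $\xi$ into $S\times\mu$, we can uniformly define an injection of $\xi$ into $\mu$.
\end{claim}
\begin{claimproof}
List the members of $S$ that occur as first coordinates, in order of first occurrence. The list has length less than $\aleph(S)$. Replacing each of them by its position gives an injection into $\mu\times\mu$, which we compose with G\"odel's pairing function.
\end{claimproof}

Let $\lambda_0\geq\aleph(S)$ be an aleph. Let $\lambda_{\alpha+1}=\aleph_{\lambda_\alpha^+}$, take suprema at limits, and put $\lambda=\sup_{\alpha<\kappa}\lambda_\alpha$. The set $K_\alpha$ of alephs in the interval $[\lambda_\alpha,\lambda_{\alpha+1})$ has size $\lambda_\alpha^+$. For $f\in\prod_{\alpha<\kappa}K_\alpha$, define
$$D(f)=\bigcup_{\alpha<\kappa}(T_\alpha\times f(\alpha))\subseteq S\times\lambda.$$

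\begin{claim}\label{claim:different}
If $\alpha_0<\kappa$ and $f(\alpha)\neq g(\alpha)$ for all $\alpha\geq\alpha_0$, then $D(f)\nsim D(g)$.
\end{claim}
\begin{claimproof}
Suppose that $h:D(f)\to D(g)$ is a bijection. Let $\alpha\geq\alpha_0$ and $t\in T_\alpha$, and assume first that $f(\alpha)>g(\alpha)$. Since $g$ is increasing,
$$\bigcup_{\beta\leq\alpha}(T_\beta\times g(\beta))\subseteq S\times g(\alpha),$$
and $f(\alpha)$ does not inject into this set by Claim \ref{claim:canonical}. So there is a least $\xi<f(\alpha)$ such that the first coordinate of $h(t,\xi)$ lies in some $T_\beta$ with $\beta>\alpha$. Let $H(t)$ be that first coordinate. If $f(\alpha)<g(\alpha)$, define $H(t)$ in the same way from $h^{-1}$. In either case $H(t)(\alpha)\in X_\alpha$.

Now fix $t_{\alpha_0}\in T_{\alpha_0}$. Let $t_{\alpha+1}$ extend $t_\alpha$ by taking the value $H(t_\alpha)(\alpha)$ at $\alpha$, and take unions at limits. Then $t_\kappa$ is a choice function for the whole sequence, a contradiction.
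\end{claimproof}

By stability, some $\#$ satisfies Hume's Principle on $S\times\lambda$. By recursion on $\xi<\aleph(S\times\lambda)$, we define $f_\xi\in\prod_{\alpha<\kappa}K_\alpha$ so that the objects $\#D(f_\xi)$ are distinct. At stage $\xi$, the map $\eta\mapsto\#D(f_\eta)$ injects $\xi$ into $S\times\lambda$. Let $i:\xi\to\lambda$ be the injection obtained from it by Claim \ref{claim:canonical}, and put
$$f_\xi(\alpha)=\min\bigl(K_\alpha-\{f_\eta(\alpha):\eta<\xi\land i(\eta)<\lambda_\alpha\}\bigr).$$
This is well defined because at most $\lambda_\alpha$ elements are removed from $K_\alpha$. For each $\eta<\xi$, we have $f_\xi(\alpha)\neq f_\eta(\alpha)$ as soon as $\lambda_\alpha>i(\eta)$. So $\#D(f_\xi)\neq\#D(f_\eta)$ by Claim \ref{claim:different}. The completed recursion injects $\aleph(S\times\lambda)$ into $S\times\lambda$, which is impossible.
\end{proof}

To see that AC does not follow, we use the model constructed in \cite{OpenAI} to separate the Partition Principle from AC. As described in \cite[Section 1.2]{OpenAI}, if ZF is consistent, then there is a model of ZF $+$ $\ACWO$ with a non-well-orderable set $B$ such that
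\begin{enumerate}
\item[(a)] every non-empty set is a surjective image of $B\times\eta$ for some ordinal $\eta$;
\item[(b)] every non-well-orderable surjective image of $B$ is equinumerous with $B$.
\end{enumerate}
The next proposition is a short deduction from these properties, and nothing else in this paper depends on them.

\begin{prop}\label{prop:notAC}
If ZF is consistent, then so is ZF $+$ $\neg$AC $+$ ``Hume's Principle is satisfiable on every infinite set''.
\end{prop}
\begin{proof}
Work in the model just described. By (a), every set $x$ is a well-ordered disjoint union of images of $B$. By (b) and $\ACWO$, $x$ is equinumerous with the disjoint union of $B\times\mu$ and $\nu$ for some well-ordered cardinals $\mu$ and $\nu$, possibly finite. Let $p(x)$ be the lexicographically least such pair $\langle\mu,\nu\rangle$. Then $p(x)=p(y)$ if and only if $x\sim y$.

Let $D$ be infinite. By $\ACWO$, choose an injection into $D$ of each ordinal below $\aleph(D)$. The union of their ranges is well-orderable, so its size $\theta$ is the largest aleph that injects into $D$. For $x\subseteq D$, both coordinates of $p(x)$ inject into $D$ and hence are at most $\theta$. Composing $p$ with an injection of $(\theta+1)\times(\theta+1)$ into $D$ gives the required map.
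\end{proof}

Stability is a leading candidate for the property that distinguishes acceptable abstraction principles from unacceptable ones. Roberts and Shapiro \cite{RobertsShapiro} argue that this proposal needs substantial assumptions if it is to admit Hume's Principle. Theorem \ref{thm:stable} identifies an assumption that it cannot avoid. Over ZF, $\ACWO$ implies Dependent Choice by a theorem of Jensen (see \cite[Chapter 8]{JechAC}). It also implies $\omega_1\preceq\mathbb R$, and hence that there is a set of reals that is not Lebesgue measurable \cite{Raisonnier}. So the stability of Hume's Principle refutes the Axiom of Determinacy. Whether we ask that Hume's Principle hold of all classes or that it be satisfiable on all large sets, we are asking for a choice principle.

\end{document}
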